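\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uex}{u_{ex}}
\newcommand{\id}{\mathrm{id}}

\title{\normalsize\textbf{Mutation Cobordisms from a Single Disk Count}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hicks showed that the pearly Floer algebra of an isolated mutation cobordism, once deformed by a suitable cochain, is an $A_\infty$ mapping cocylinder between the algebras of its ends. We give a shorter proof. The entry of the Floer differential on which the theorem turns is never counted. We obtain it from the curvature, by varying a local system and applying the $A_\infty$ relations. This removes the need for label dependent perturbations.

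We also replace the weakly filtered Whitehead theorem by a short induction. The proof is the same in every genus, and it shows that the map between the ends is an isomorphism.
\end{abstract}

\section{Introduction}

\subsection*{Mutation Cobordisms...}
A Lagrangian surface $L$ which bounds a Lagrangian disk $D$ can be mutated along $D$. The Floer theories of $L$ and of its mutant $\mu_D(L)$ are related by a change of coordinates called the wall-crossing formula \cite{Aur,PT,PW}. Haug \cite{Hau} joined the two surfaces by a Lagrangian cobordism $K$. Monotone cobordisms give equivalences in the Fukaya category \cite{BC14}, but that result does not apply here, because $K$ bounds a holomorphic disk $\uex$ of Maslov index $0$.

Hicks \cite{Hic} saw that this disk is what makes the cobordism work. One block of the Morse differential of $K$, which would be invertible for a cylinder, has corank one. The disk supplies the missing entry, and a deformation of $CF(K)$ becomes a mapping cocylinder. Two parts of his proof are long. To count the contribution of $\uex$ to $m^1$, he develops perturbations which depend on the critical points labelling a tree, and whose general existence he states as an assumption \cite[Appendix B]{Hic}. To pass from a cocylinder to a homomorphism, he proves a weakly filtered Whitehead theorem \cite[Appendix A]{Hic}.

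\subsection*{... and Local Systems}
The differential is the derivative of the curvature: if $\eta^2=0$, then $m^0_{d+\eta v}=m^0_d+\eta\, m^1_d(v)$. The derivative of the curvature with respect to a local system is much easier to find, since a local system only reweights each disk by its boundary class. In the de Rham model the divisor axiom identifies the two derivatives \cite{Fuk10}. In the pearly model that axiom is hard to arrange, for lack of forgetful maps \cite{PW}.

A weaker statement holds for formal reasons. A small change of local system can always be traded for \emph{some} change of cochain, at the price of applying an automorphism to the curvature. This is enough for the theorem. All that remains to be computed is the contribution of $\uex$ to $m^0$, and only modulo $2$.

\subsection{Results}
\begin{theorem*}[Paraphrasing Theorem \ref{thm:main}]
Let $K:L\rightsquigarrow\mu_D(L)$ be an isolated mutation cobordism. There is a deforming cochain $d$ such that $CF_d(K)$ is an $A_\infty$ mapping cocylinder between the deformed algebras of its ends. It induces a weakly filtered $A_\infty$ isomorphism
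\[\Theta:CF_{d_-}(L)\to CF_{d_+}(\mu_D(L)).\]
\end{theorem*}
This contains the main theorem of \cite[\S4.2]{Hic}, where the proof is written out for a torus and $\Theta$ is obtained as a homomorphism. We use the isolation hypothesis exactly as it is stated there. In particular, $K$ may bound disks smaller than $\uex$.

The statement concerns two objects, the cobordism and its pearly algebra. We take their constructions (\cite{Hau}, \cite{CW} and \cite[\S4.1, Appendix C]{Hic}) as definitions, and we do not claim to simplify them. No step of Hicks's proof is quoted. The compatibility with the ends and the regularity of $\uex$ are proved again below.

\subsection{Structure of the paper}
Section \ref{sec:background} recalls the pearly model. Section \ref{sec:toy} explains how to trade a local system for a cochain, and applies this to a single surface. Section \ref{sec:main} proves the theorem, treating first the geometric input and then the algebra. Appendix \ref{app} extracts a homomorphism from a cocylinder.

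\subsection{Notation}
\begin{itemize}
\item As in \cite{Hic}, $(X,\omega)$ is rational and aspherical, and Lagrangians are spin, graded, rational and, unless we say otherwise, embedded. We take $X$ closed, which we use only to keep disks in a compact set. From Section \ref{sec:main} on, $L$ is a closed connected surface of genus $g$.
\item By rationality, the areas of disks on $K$ lie in $\delta\ZZ$ for some $\delta>0$. Put $q=T^\delta$ and $R=\mathbb Q[[q]]$. We regard Floer algebras as free $R$-modules, and extend scalars to the Novikov field $\Lambda$ when we invert maps. A bar denotes reduction modulo the maximal ideal.
\item In the $A_\infty$ relations, passing an input $y$ costs the sign $(-1)^{|y|-1}$. We write $a^\bullet=\sum_{i\ge0}a^{\otimes i}$. The deformation by a degree one cochain $d$ is $m^k_d(y_1,\dots,y_k)=m(d^\bullet,y_1,d^\bullet,\dots,y_k,d^\bullet)$.
\item Section numbers in \cite{Hic} refer to the arXiv version.
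\end{itemize}

\subsection{Attribution}
The theorem, the disk $\uex$, the Morse function on $K$, and the plan of first cancelling curvature and then inverting a block are due to Hicks. Lemma \ref{lem:confine} is the open mapping argument of Biran and Cornea \cite{BC13}. Proposition \ref{prop:trade} is a case of Fukaya's method of cyclic elements \cite{Fuk17}, and Cho, Hong and Lau \cite{CHL} glue mirror charts by solving the same kind of cocycle equation. Appendix \ref{app} adapts Kuranishi's fixed point argument; see \cite{Get,AT} for related curved transfer theorems. What we add is the use of Proposition \ref{prop:trade} in place of a computation of $m^1$.

\section{Background}\label{sec:background}

\subsection{Lagrangian cobordisms}
A \emph{Lagrangian cobordism} $K:L^-\rightsquigarrow L^+$ is a properly embedded Lagrangian in $X\times\CC$ which has standard ends. That is, for some bounded open rectangle $V\subset\CC$, the part of $K$ outside $X\times V$ is the product of $L^-$ with the left ray of $\RR\setminus V$, together with the product of $L^+$ with the right ray.

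Let $t$ be the real coordinate on $\CC$. Fix points $t^\pm\notin\overline V$ on the two rays, and identify $L^\pm$ with the \emph{bottlenecks} $L^\pm\times\{t^\pm\}$. Near and beyond the bottlenecks, we use a product metric and a Morse function of the form $f=f^\pm+(t-t^\pm)^2$. (This $f$ is $-h$ in \cite{Hic}.) Trajectories ascend from inputs to output, and degree is Morse index. A trajectory which ends on a bottleneck is therefore contained in it.

Let $\mathcal J$ be the space of tame almost complex structures on $X\times\CC$ which have the form $J_X\times i$ outside $X\times V$.

\begin{lemma}\label{lem:confine}
A disk on $K$ which is holomorphic for a (possibly domain dependent) element of $\mathcal J$ lies in $X\times\overline V$ or in a single fiber $X\times\{t\}$.
\end{lemma}
\begin{proof}
Its projection $w$ to $\CC$ is holomorphic over $\CC\setminus\overline V$. If $w$ is not constant, then it is open there at interior points. Its image then meets each of the two unbounded components of $\CC\setminus(\overline V\cup\RR)$ in a set which is open, closed and bounded, hence empty. By openness, the image also misses $\RR\setminus\overline V$.
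\end{proof}

\subsection{The pearly model}\label{sec:pearly}
We recall the definition of $CF(K)$ from \cite[Chapter 4]{CW} and \cite[Appendix C]{Hic}. One chooses three things:
\begin{itemize}
\item a stabilizing divisor $\mathcal D$, disjoint from $K$ and of product form outside $X\times V$;
\item a generic \emph{background structure} $J'\in\mathcal J$ which preserves $T\mathcal D$;
\item generic coherent domain dependent perturbations of $J'$ and $f$, of product form on the ends.
\end{itemize}
By taking $\mathcal D$ of large degree, $J'$ can be made as $C^0$-close as we like to a given compatible product structure. The perturbations are chosen inductively, and they can be made as $C^\infty$-small as we like on any finite set of combinatorial types.

A \emph{treed disk} $u$ is a stable planar tree of holomorphic disks joined by trajectories. Its intersections with $\mathcal D$ are marked and ordered, and their number is $\sigma(u)$. We write $[u]$ for its total class in $H_2(X\times\CC,K)$ and $\partial u\in H_1(K)$ for its boundary class. The module $CF(K)$ is generated by the critical points of $f$, and
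\[m^k(y_1,\dots,y_k)=\sum_u\pm\frac{T^{\omega(u)}}{\sigma(u)!}\,y_0(u).\]
The sum is over rigid treed disks with inputs $y_1,\dots,y_k$, and $y_0(u)$ is the output. The $A_\infty$ relations count the ends of the one dimensional moduli spaces. Restricting the data to the bottlenecks defines $CF(L^\pm)$.

\begin{lemma}\label{lem:ends}
A treed disk whose output lies in $L^\pm$ is contained in that bottleneck. The coordinate projections $\beta_\pm:CF(K)\to CF(L^\pm)$ are strict $A_\infty$ homomorphisms.
\end{lemma}
\begin{proof}
Work from the output towards the inputs. A trajectory ending on the bottleneck lies in it. A disk touching the bottleneck lies in that fiber, by Lemma \ref{lem:confine}. So $u$ is a treed disk of $L^\pm$. The linearized problem in the $\CC$ direction is an isomorphism, so the two counts agree.
\end{proof}

For $d\in qCF^1(K)$ put $d_\pm=\beta_\pm d$. The maps $\beta_\pm:CF_d(K)\to CF_{d_\pm}(L^\pm)$ are again strict.

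Let $\one$ be the sum of the local minima, so that $\bar m^1(\one)=0$. We always take the perturbation on the Y-shaped Morse tree to be small. Then for every critical point $y$,
\begin{equation}\label{eq:unit}
\bar m^2(\one,y)=\pm y,\qquad \bar m^2(y,\one)=\pm y.
\end{equation}
Indeed, if $|y|=|y'|$, then the slightly perturbed intersection $W^u(y)\cap W^s(y')$ is one point when $y=y'$ and is empty otherwise. By regularity, that point lies in the ascending manifold of exactly one minimum.

\subsection{Standard tools}\label{sec:tools}
Since $X$ is aspherical, there are no sphere bubbles. We use the following results.
\begin{itemize}
\item \emph{Compactness} \cite{IS}. Let $J_n\to J$ in $C^0$, and let $u_n$ be $J_n$-holomorphic disks on $K$ of bounded area in a fixed compact set. Then a subsequence converges to a stable $J$-holomorphic disk, and eventually has the same homology class as the limit.
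\item \emph{Decomposition} \cite{Laz}. Call a disk \emph{simple} if its injective points are dense. The class of a nonconstant disk which is not simple is a sum of two or more classes of simple disks, with repetition allowed.
\item \emph{Transversality} \cite{MS,CM}. Simple disks are regular for generic structures, and for generic paths of structures, provided that these may vary on an open set meeting the disk. Tangency to $\mathcal D$ has codimension two.
\item \emph{Hensel's lemma.} Let $S$ be a complete Noetherian local ring with maximal ideal $\mm$. Consider $n$ power series over $S$ in $n$ variables, with constant terms in $\mm$ and with Jacobian at the origin invertible modulo $\mm$. They have exactly one common zero with coordinates in $\mm$.
\end{itemize}

\section{Toy model: trading a local system for a cochain}\label{sec:toy}
Let $Y$ be $K$ or $L^\pm$. Let $S$ be $R$ or $R[\eta]/(\eta^2)$, with maximal ideal $\mm$, and put $C=CF(Y)\otimes_RS$. Join each critical point to a base point by a path, so that any path between critical points has a class in $H_1(Y)$.

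Suppose that one input of a treed disk $u$ is distinguished. Walk around the outside of $u$ from the output to that input, passing the earlier inputs on the way, and let $\ell(u)\in H_1(Y)$ be the class of this path. Given a character $\rho:H_1(Y)\to1+\mm$, let $m_\rho(\dots,\underline y,\dots)$ be the count defining $m$ with the extra weight $\rho(\ell(u))$, where the distinguished input is underlined. If no input is underlined, the weight is $\rho(\partial u)$. For $a,b\in\mm C^1$ set
\[m^0_{\rho,a}=m_\rho(a^\bullet),\qquad n(y)=m_\rho(a^\bullet,\underline y,b^\bullet).\]

\begin{definition}
We write $(\rho,a)\sim b$ if $n(\one)=0$.
\end{definition}

\begin{prop}\label{prop:trade}
\begin{enumerate}
\item[(i)] Given $\rho$ and one of $a,b$, exactly one value of the other satisfies $(\rho,a)\sim b$.
\item[(ii)] If $(\rho,a)\sim b$, then $m^0_b=U(m^0_{\rho,a})$ for an $S$-linear automorphism $U$ of $C^2$ such that $\bar Uy=\pm y$ for each critical point $y$.
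\end{enumerate}
\end{prop}
\begin{proof}
(i) As a power series in $a$ and $b$, the element $n(\one)\in C^1$ reduces modulo $\mm$ to
\[\bar m^2(a,\one)+\bar m^2(\one,b)+(\text{terms of degree}\ge2).\]
Now apply \eqref{eq:unit} and Hensel's lemma.

(ii) The class $\ell(u)$ is constant on each component of a one dimensional moduli space. So we may weight the count of ends by $\rho(\ell(u))$. At an end, a subtree $u''$ breaks off from a tree $u'$, and there are three cases.
\begin{itemize}
\item If $u''$ contains the distinguished input, then $\ell(u)=\ell(u')+\ell(u'')$.
\item If $u''$ comes before the distinguished input, then $\ell(u)=\ell(u')+\partial u''$.
\item If $u''$ comes after it, then $\ell(u)=\ell(u')$.
\end{itemize}
With inputs $(a^\bullet,\underline\one,b^\bullet)$, these cases give the three terms of the relation
\[n(n(\one))+m_\rho(a^\bullet,m^0_{\rho,a},a^\bullet,\underline\one,b^\bullet)-m_\rho(a^\bullet,\underline\one,b^\bullet,m^0_b,b^\bullet)=0.\]
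The first term vanishes. The other two have the form $U_1(m^0_{\rho,a})-U_2(m^0_b)$, where $\bar U_1=\bar m^2(\cdot,\one)$ and $\bar U_2=\bar m^2(\one,\cdot)$. By \eqref{eq:unit} we may take $U=U_2^{-1}U_1$.
\end{proof}

As a first application, we show that deforming a surface creates no curvature.

\begin{corollary}\label{cor:surface}
Let $Y$ be a closed connected surface with a perfect Morse function. Suppose that every treed disk on $Y$ without inputs has area at least $M\delta$. Then $m^0_b\equiv0\pmod{q^M}$ for all $b\in qCF^1(Y)$.
\end{corollary}
\begin{proof}
The two trajectories from the minimum to a saddle $c_j$ have opposite signs and together form a loop $\gamma_j$. These loops are a basis of $H_1(Y)$. Take $S=R$, $a=0$ and $\rho(\gamma_j)=1+r_j$. Then $n(\one)$ is a power series in the $r_j$, and modulo $q$ it equals $\sum_j\pm r_jc_j$ plus terms of degree at least $2$. By Hensel's lemma, $(\rho,0)\sim b$ for some $\rho$. Thus $m^0_b=U(m^0_{\rho,0})$, and $m^0_{\rho,0}$ counts treed disks without inputs.
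\end{proof}

\section{Cobordisms and mutations}\label{sec:main}

\subsection{The Haug cobordism}\label{sec:haug}
A \emph{mutation configuration} $(L,D)$ consists of a Lagrangian surface $L$ and a Lagrangian disk $D$ attached cleanly to $L$ along a non-separating curve. Antisurgery along $D$ yields an immersed connected surface $L^0$ of genus $g-1$, with one double point $o$. Choose a Darboux chart at $o$ in which the two branches are $\RR^2$ and $i\RR^2$. The cobordism $K$ from $L^-=L$ to $L^+=\mu_D(L)$ is built in three steps \cite{Hau}, \cite[\S4.1]{Hic}.
\begin{enumerate}
\item Take two graphs $\gamma_\uparrow,\gamma_\downarrow\subset\CC$ which cross twice and enclose a bigon. Suspend an exact homotopy of $L^0$ to get an immersion of $L^0\times\RR$ which, over the chart, equals $(\RR^2\times\gamma_\uparrow)\cup(i\RR^2\times\gamma_\downarrow)$. Its double points lie over the two corners.
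\item Resolve both double points. In coordinates where the sheets are $\RR^3$ and $i\RR^3$, the neck is $\{\zeta(s)\xi:\xi\in S^2\subset\RR^3\}$, where the plane curve $\zeta$ rounds off the corner of the bigon.
\item Cut along the vertical lines through the corners, keep the middle part, and attach cylindrical ends.
\end{enumerate}
Half of each neck survives, as a $1$-handle with core $\zeta(s)(0,0,1)$. So between its bottlenecks, $K$ is $L^0\times[-1,1]$ with one $1$-handle attached on each side. Let $\chi^\pm:H_1(K)\to\ZZ$ be the intersection number with the cocore of the handle on the side of $L^\pm$. Then $\chi^\pm$ vanishes on $L^\mp$. Put $\chi=(\chi^-,\chi^+)$.

Fix a compatible structure $J=J_X\times i$ with $J_X$ standard in the chart. The rounded bigon in $\{o\}\times\CC$ is a $J$-holomorphic disk $\uex$ with boundary on $K$. Its boundary runs once through each handle, and we coorient the cocores so that $\chi(\partial\uex)=(1,1)$. Write
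\[\epsilon=\omega(\uex)=N\delta.\]

\subsection{Isolated mutations}
The next two definitions are those of \cite{Hic}.

\begin{definition}
Call a disk, or a configuration of disks, \emph{low} if $\omega(u)\le\epsilon$ and $\chi(\partial u)\ne0$. The mutation is \emph{isolated} if $\uex$ is the only low $J$-holomorphic disk on $K$.
\end{definition}

\begin{definition}
Let $B=A_-\oplus A_0\oplus A_+$ be a filtered $A_\infty$ algebra over $\Lambda$ whose projections $\beta_\pm$ to $A_\pm$ are strict homomorphisms. Let $\pi_0$ be the projection to $A_0$, and put $P_\pm=\pi_0m^1|_{A_\pm}$. Then $B$ is a \emph{mapping cocylinder} from $A_-$ to $A_+$ if $P_+$ is invertible and $P_+^{-1}\pi_0m^0$ has positive valuation.

A homomorphism $\Theta$ is \emph{weakly filtered of energy loss $c$} if each $\Theta^k$ lowers valuations by at most $ck$, and the curvature of its source has valuation greater than $c$.
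\end{definition}

For $B=CF(K)$ we take $A_\pm=CF(L^\pm)$, and $A_0$ is spanned by the remaining critical points. From now on, $P_\pm$ denotes the blocks of the deformed differential $m^1_d$. Their reductions $\bar P_\pm$ do not depend on $d$.

\begin{theorem}\label{thm:main}
Let $(L,D)$ be an isolated mutation configuration. For a suitable Morse function and perturbation data, there exists $d\in qCF^1(K)$ with $\pi_0m^0_d=0$, and every such $d$ has the following properties.
\begin{enumerate}
\item[(i)] The maps $P_\pm$ are invertible over $\Lambda$, and their inverses lower valuations by at most $\epsilon$. In particular, $CF_d(K)$ is a mapping cocylinder between $CF_{d_-}(L^-)$ and $CF_{d_+}(L^+)$, in either direction.
\item[(ii)] The map $\beta_-$ has an $A_\infty$ right inverse $\alpha$ such that
\[\Theta=\beta_+\circ\alpha:CF_{d_-}(L^-)\to CF_{d_+}(L^+)\]
is an $A_\infty$ isomorphism. Both $\Theta$ and $\Theta^{-1}$ are weakly filtered of energy loss $2\epsilon$.
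\end{enumerate}
\end{theorem}

\subsection{Geometric input}

\subsubsection{Morse theory}
Choose perfect Morse functions $f^\pm$ on $L^\pm$ and $f^0$ on $L^0$, each with small oscillation. Near the middle slice $L^0\times\{0\}$, let $f=f^0-s^2+\mathrm{const}$ with a product metric, where $s$ is the normal coordinate. Between $L^\pm$ and $L^0$, let $f$ have a single critical point $x^\pm$ of index $2$, belonging to the handle. Its descending manifold $W^s(x^\pm)$ is a cocore, so $\chi^\pm$ is the pairing with $x^\pm$ used in \cite{Hic}. The closure of $W^s(x^\pm)$ adds only points of the bottleneck $L^\pm$.

The modules $A_\pm$ have ranks $1,2g,1$ in degrees $0,1,2$. The module $A_0$ is generated by $x^-$, $x^+$ and the critical points of $f^0$. It has ranks $1,2g,1$ in degrees $1,2,3$.

\begin{lemma}\label{lem:morse}
The image of $\bar P_\pm$ is spanned by the generators of $A_0$ other than $x^\mp$.
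\end{lemma}
\begin{proof}
The subcomplex $\bar A_0$ computes $H^*(K,L^-\sqcup L^+)\cong H_{3-*}(K)$. This has dimension $2g+2$, because $K\simeq L^0\vee S^1\vee S^1$. So the Morse differential of $\bar A_0$ vanishes, as does that of $CF(L^+)$.

It follows that $\ker\bar\beta_-=\bar A_0\oplus\bar A_+$ has cohomology $\ker\bar P_+\oplus\operatorname{coker}\bar P_+$, and the two summands have equal dimension. This cohomology is $H^*(K,L^-)$. It has dimension at most $2$, since $K$ is built from $L^-$ with two handles. Hence $\bar P_+$ has corank at most one.

Finally, $L^0$ is invariant under the flow and separates $L^+$ from $x^-$. So $x^-$ never appears in the image of $\bar P_+$. The case of $\bar P_-$ is symmetric.
\end{proof}

\subsubsection{The disk count}
\begin{lemma}\label{lem:regular}
The disk $\uex$ is regular, of Maslov index $0$.
\end{lemma}
\begin{proof}
The linearized operator is the standard $\bar\partial$ on $\CC^2\oplus\CC$. Its boundary condition is $e^{i\vartheta}\RR^2\oplus T(\partial\uex)$, where $\vartheta=\arg\zeta$ in the necks and $\vartheta$ is locally constant elsewhere. As we go counterclockwise around the bigon, $\arg\zeta$ drops by $\pi/2$ at each corner. So the problem splits into three line bundles, of Maslov indices $-1,-1,2$. On a line bundle over the disk of index at least $-1$, the operator $\bar\partial$ is surjective \cite[Theorem C.1.10]{MS}.
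\end{proof}

The next proposition contains everything that we need to know about holomorphic curves.

\begin{prop}\label{prop:input}
If the mutation is isolated, the data defining $CF(K)$ can be chosen so that:
\begin{enumerate}
\item[(a)] every treed disk on $L^\pm$ without inputs has area greater than $2\epsilon$;
\item[(b)] every low treed disk on $K$ with at most $N$ inputs has class $[\uex]$;
\item[(c)] the treed disks of class $[\uex]$ contribute $q^Nz$ to $m^0$, where the coefficients of $x^-$ and $x^+$ in $z$ are odd integers.
\end{enumerate}
\end{prop}
\begin{proof}
Area and $\chi$ are additive, so a low configuration contains a low disk. If that disk has area $\epsilon$, then all the other components are constant. We use this observation repeatedly.

\emph{Structures near $J$.} There is a path connected $C^0$-neighborhood $\mathcal U\subset\mathcal J$ of $J$ such that, for every structure in $\mathcal U$, all low disks have class $[\uex]$. Otherwise there would be low $J_n$-holomorphic disks of other classes, with $J_n\to J$. By Lemma \ref{lem:confine} they stay in a compact set, after we translate any which lie in a fiber. A subsequence converges to a low stable disk. By isolation this limit is $\uex$, which is a contradiction.

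For structures in $\mathcal U$, disks of class $[\uex]$ therefore cannot bubble, and they are simple by the decomposition theorem. They meet $X\times V$, since $\chi^-$ and $\chi^+$ are both nonzero on their boundaries. So a generic path in $\mathcal U$ gives a compact one dimensional cobordism between their moduli spaces. By Lemma \ref{lem:regular}, every regular structure in $\mathcal U$ has an odd number of such disks.

\emph{The background structure.} Take a divisor with a generic background structure $J'\in\mathcal U$. The disks of class $[\uex]$ are then regular and transverse to $\mathcal D$. For a generic metric, their boundaries are transverse to $W^s(x^\pm)$. Simple disks on the graded surfaces $L^\pm$ have expected dimension $-1$, so there are none. By the decomposition theorem, $L^\pm$ bound no nonconstant disks at all.

\emph{The perturbations.} Only finitely many combinatorial types have at most $N$ inputs and area at most $2\epsilon$. Statements (a) and (b) hold for the unperturbed structure $J'$. By Gromov compactness, they still hold when the perturbations on these types are small.

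For (c), consider an unperturbed treed disk of class $[\uex]$ with no inputs and output $x^\pm$, possibly broken. It has exactly one nonconstant disk. It has no constant disk, because by stability such a disk would have two incoming edges, each leading back to a nonconstant disk. Its markings do not collide, by transversality to $\mathcal D$. Its output edge does not break, because the disk avoids the bottlenecks.

It therefore consists of a disk of class $[\uex]$, a boundary point on $W^s(x^\pm)$, and one of the $\sigma!$ orderings of the markings. All of these solutions are regular. By compactness and the implicit function theorem, small perturbations preserve them bijectively and with their signs. The sign does not depend on the ordering, so the $\sigma!$ orderings cancel the weight $1/\sigma!$.

The coefficient of $x^\pm$ in $z$ is thus a sum of signs, one for each pair of a disk and a boundary point on $W^s(x^\pm)$. There is an odd number of disks. Each has an odd number of such points, since $\chi^\pm(\partial\uex)=1$.
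\end{proof}

\subsection{Algebraic manipulations}
Fix data as in Proposition \ref{prop:input}, and write $B=CF(K)$.

\subsubsection{Removing the curvature}
\begin{lemma}\label{lem:flat}
There exists $d\in qB^1$ with $\pi_0m^0_d=0$. Every such $d$ satisfies $m^0_d\equiv0\pmod{q^{2N+1}}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:morse}, some subspace $W\subset\bar A^1_-\oplus\bar A^1_+$ is mapped isomorphically onto $\bar A_0^2$ by $\pi_0\bar m^1$. Hensel's lemma solves $\pi_0m^0_d=0$ with $d\in W\otimes qR$. The other components of $m^0_d$ are $\beta_\pm m^0_d=m^0_{d_\pm}$. They vanish modulo $q^{2N+1}$, by Proposition \ref{prop:input}(a) and Corollary \ref{cor:surface}.
\end{proof}

\subsubsection{Inverting $P_\pm$}
Fix such a $d$. By Lemma \ref{lem:morse}, the only direction missing from the image of $\bar P_+$ is $x^-$. We produce it by varying a local system along $\chi^+$.

\begin{lemma}\label{lem:key}
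There exist $v\in A_+^1$ and $z'\in A_0^2$ such that $P_+v=q^Nz'$ and the coefficient of $x^-$ in $z'$ is a unit of $R$.
\end{lemma}
\begin{proof}
In this proof, $\equiv$ means congruence modulo $q^{N+1}$. Choose the base point of Section \ref{sec:toy} in $L^-$, and join it to the critical points of $L^-$ by paths inside $L^-$.

By Proposition \ref{prop:trade} over $R$, there is $a\in qB^1$ with $(1,a)\sim d$. Since $m^0_d\equiv0$, we also have $m^0_a\equiv0$. Now pass to $S=R[\eta]/(\eta^2)$ and take the character
\[\rho=1+\eta\chi^+.\]
Let $b$ be the solution of $(\rho,a)\sim b$. Setting $\eta=0$ and using uniqueness, we see that $b=d+\eta v$ for some $v\in B^1$.

We claim that $\beta_-v=0$. Treed disks with output in $A_-$ lie in $L^-$ by Lemma \ref{lem:ends}, and $\chi^+$ vanishes on $L^-$. Applying $\beta_-$ to our two equations therefore gives $(1,\beta_-a)\sim\beta_-b$ and $(1,\beta_-a)\sim d_-$ on $L^-$. By uniqueness, $\beta_-b=d_-$, as claimed.

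Next we compute the two curvatures. On one side,
\[m^0_b=m^0_d+\eta\,m^1_d(v)\equiv\eta\,m^1_d(v).\]
On the other side, $m^0_{\rho,a}-m^0_a$ is the count defining $m^0_a$ with the extra weight $\eta\chi^+(\partial u)$. A treed disk with $k$ inputs contributes a multiple of $q^{k+\omega(u)/\delta}$. So only low treed disks with $k\le N$ survive modulo $q^{N+1}$. By Proposition \ref{prop:input}(b) these have class $[\uex]$, and this forces $k=0$. Hence
\[m^0_{\rho,a}\equiv\eta\,q^Nz.\]
Proposition \ref{prop:trade}(ii) now gives
\begin{equation}\label{eq:key}
m^1_d(v)\equiv q^N\,\bar Uz.
\end{equation}

It remains to move $v$ from $A_0^1\oplus A_+^1$ into $A^1_+$. Let $e^+$ be the minimum on $L^+$, and put $y=m^1_d(e^+)\in\ker\beta_-$. By Lemma \ref{lem:morse}, $\pi_0y$ generates the rank one module $A_0^1$. Since $m^0_d\equiv0$, the $A_\infty$ relations give $m^1_d(y)\equiv0$. So we may subtract a multiple of $y$ from $v$ to arrange $v\in A^1_+$, without affecting \eqref{eq:key}.

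Applying $\pi_0$ to \eqref{eq:key} gives $P_+v=q^Nz'$ with $\bar z'=\pi_0\bar Uz$. The coefficient of $x^-$ in $\bar z'$ is odd by Proposition \ref{prop:input}(c), and so it is nonzero.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
The cochain $d$ exists by Lemma \ref{lem:flat}. By Lemmas \ref{lem:morse} and \ref{lem:key}, the image of $P_+$ together with $z'$ spans $A_0$ modulo $q$. By Nakayama's lemma, $A_0=P_+(A_+)+Rz'$. Since $q^Nz'=P_+v$, we obtain
\[q^NA_0\subset P_+(A_+).\]
The modules $A_+$ and $A_0$ have the same rank. So $P_+$ is invertible over $\Lambda$, and $P_+^{-1}$ lowers valuations by at most $\epsilon$. Exchanging the roles of the two ends gives the same for $P_-$. The projections are strict by Lemma \ref{lem:ends}, and $P_\pm^{-1}\pi_0m^0_d=0$. This proves (i).

Part (ii) follows from Proposition \ref{prop:cocyl} below, because the curvatures $m^0_{d_\pm}$ have valuation greater than $2\epsilon$ by Lemma \ref{lem:flat}. \qed

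\begin{remark}
Some energy loss is unavoidable. We have $\Theta^1=-P_+^{-1}P_-$, and $x^-$ lies in the image of $\bar P_-$ but not in that of $\bar P_+$. Note also that $m^0_d=\alpha^1(m^0_{d_-})$, so $d$ is a bounding cochain whenever $d_-$ is.
\end{remark}

\appendix
\section{From cocylinders to homomorphisms}\label{app}
Because we cancelled $\pi_0m^0$ exactly, the homomorphism needs no constant term, and every sum below is finite. We write $\hat m$ for the square zero coderivation of the tensor coalgebra $\bigoplus_{k\ge0}B[1]^{\otimes k}$ with components $m^k$. Similarly, $\hat\alpha$ is the coalgebra map with components $(\alpha^k)_{k\ge1}$. The structure on $A_-$ is denoted $m_-$.

\begin{prop}\label{prop:cocyl}
Let $B$ be a mapping cocylinder from $A_-$ to $A_+$ with $\pi_0m^0=0$, and suppose that $P_+^{-1}$ lowers valuations by at most $\epsilon$.
\begin{enumerate}
\item[(i)] There are unique maps $\Theta^k:A_-^{\otimes k}\to A_+$, for $k\ge1$, such that $\alpha=(\id,0,\Theta)$ satisfies $\pi_0m\hat\alpha=0$. Here $\id$ has a component only in arity one.
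\item[(ii)] Both $\alpha$ and $\Theta$ are $A_\infty$ homomorphisms, and $\Theta^k$ lowers valuations by at most $(2k-1)\epsilon$.
\item[(iii)] If $P_-$ satisfies the same hypothesis as $P_+$, then $\Theta$ is an isomorphism, and its inverse satisfies the same bound.
\end{enumerate}
\end{prop}
\begin{proof}
(i) In arity $0$ the equation holds by hypothesis. In higher arities it reads
\[\Theta^1=-P_+^{-1}P_-,\qquad
\Theta^k=-P_+^{-1}\sum_{r\ge2}\ \sum_{k_1+\dots+k_r=k}\pi_0m^r(\alpha^{k_1}\otimes\dots\otimes\alpha^{k_r})\quad(k\ge2).\]
This determines $\Theta$ recursively.

(ii) The bound holds for $k=1$. For $k\ge2$, induction bounds the loss in each term by $\epsilon+\sum_i(2k_i-1)\epsilon\le(2k-1)\epsilon$.

Consider the defect $E=m\hat\alpha-\alpha\hat m_-$, with components $E^k:A_-^{\otimes k}\to B$ for $k\ge0$. We have $\beta_-E=0$, because $\beta_-$ is strict and $\beta_-\alpha=\id$. We have $\pi_0E=0$, by (i) and because $\pi_0\alpha=0$. So $E$ takes values in $A_+$.

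The map $\hat E=\hat m\hat\alpha-\hat\alpha\hat m_-$ is a sum of terms $\pm\,\alpha\otimes\dots\otimes E\otimes\dots\otimes\alpha$. Since $\hat m$ and $\hat m_-$ square to zero, $\hat m\hat E+\hat E\hat m_-=0$. Projecting to $A_0$ gives
\[\pi_0m\hat E=-\pi_0E\hat m_-=0.\]
If $E^j=0$ for all $j<k$, then in arity $k$ this identity says $P_+E^k=0$. By induction starting at $k=0$, we get $E=0$. So $\alpha$ is a homomorphism, and hence so is $\Theta=\beta_+\circ\alpha$.

(iii) The map $\Theta^1$ is invertible, so $\Theta$ has an inverse. The composite $\alpha\circ\Theta^{-1}=(\Theta^{-1},0,\id)$ solves the equation in (i) with the two ends exchanged. By uniqueness, the bound in (ii) applies to $\Theta^{-1}$.
\end{proof}

\begin{thebibliography}{Fuk17}
\bibitem[AT]{AT} L.~Amorim and J.~Tu, \emph{The inverse function theorem for curved L-infinity spaces}, arXiv:2008.01747.
\bibitem[Aur]{Aur} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.
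\bibitem[BC13]{BC13} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. 26 (2013), 295--340.
\bibitem[BC14]{BC14} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism and Fukaya categories}, Geom. Funct. Anal. 24 (2014), 1731--1830.
\bibitem[CHL]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Gluing localized mirror functors}, arXiv:1810.02045.
\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007), 281--356.
\bibitem[CW]{CW} F.~Charest and C.~Woodward, \emph{Floer cohomology and flips}, Mem. Amer. Math. Soc. 279 (2022).
\bibitem[Fuk10]{Fuk10} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590.
\bibitem[Fuk17]{Fuk17} K.~Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, arXiv:1706.02131.
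\bibitem[Get]{Get} E.~Getzler, \emph{Maurer--Cartan elements and homotopical perturbation theory}, arXiv:1802.06736.
\bibitem[Hau]{Hau} L.~Haug, \emph{Lagrangian antisurgery}, Math. Res. Lett. 27 (2020), 1423--1464.
\bibitem[Hic]{Hic} J.~Hicks, \emph{Wall-crossing from Lagrangian cobordisms}, Algebr. Geom. Topol. 24 (2024), no.~6; arXiv:1911.09979.
\bibitem[IS]{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Internat. Math. Res. Notices (2000), no.~22, 1167--1206; see also arXiv:math/9903047, \S5.
\bibitem[Laz]{Laz} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011), 213--256.
\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[PT]{PT} J.~Pascaleff and D.~Tonkonog, \emph{The wall-crossing formula and Lagrangian mutations}, Adv. Math. 361 (2020), 106850.
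\bibitem[PW]{PW} J.~Palmer and C.~Woodward, \emph{Invariance of immersed Floer cohomology under Lagrangian surgery}, arXiv:1903.01943.
\end{thebibliography}

\end{document}
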